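\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{\large Complete families of rational curves on a quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a nonconstant complete family of smooth rational curves on a smooth quintic threefold has degree at most $25$, and that its Abel--Jacobi map is nonconstant unless the degree is exactly $25$. A very general quintic therefore carries no such family in any degree $d\neq25$, and the Clemens conjecture in degree $d$ is equivalent to the properness of the scheme of smooth rational curves. In degrees at most $24$, any positive-dimensional family of smooth rational curves on a very general quintic must have a reducible or nonreduced limit. An example shows that completeness cannot be dropped for very general Calabi--Yau threefolds of Picard number one.
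\end{abstract}

\section*{Introduction}

For a quintic threefold $F\subset\PP^4$, let $R_d(F)$ denote the open subscheme of its Hilbert scheme that parameterizes smooth rational curves of degree $d$. The Clemens conjecture asserts that \emph{$R_d(F)$ is finite when $F$ is very general}. This is known for $d\le 7$ by Katz \cite{Ka}, for $d=8,9$ by Nijsse \cite{N} and Johnsen--Kleiman \cite{JK1}, for $d=10,11$ by Cotterill \cite{Co1,Co2}, and for $d=12$ by Ballico--Fontanari \cite{BF}. These proofs count the quintics containing a given curve. The problem changes character at $d=25$, from which point on a general rational curve lies on no quintic \cite{JK2}. A proof in all degrees has been announced in preprints of Wang \cite{W}; we make no use of it.

Clemens \cite{Cl} arrived at the conjecture through a question that does not mention the degree; see also \cite[Sect.~2]{Ag} and \cite{M}. \emph{Does a positive-dimensional family of immersed rational curves on a threefold with trivial canonical bundle have nontrivial Abel--Jacobi map?} On a very general quintic, the Abel--Jacobi map of every connected family is constant. So a positive answer for quintics would imply finiteness.

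The finiteness of $R_d(F)$ amounts to two assertions:
\begin{enumerate}
\item[(i)] $R_d(F)$ contains no complete curve.
\item[(ii)] $R_d(F)$ is proper; that is, smooth rational curves do not degenerate inside $F$.
\end{enumerate}
We answer Clemens' question for complete families of smooth curves on quintics, and thereby prove (i) in every degree but one.

\begin{thm}\label{main}
Suppose that a smooth quintic threefold carries a nonconstant complete one-parameter family of smooth rational curves of degree $d$. Then $d\le 25$, and the Abel--Jacobi map of the family is constant if and only if $d=25$.

In particular, if $F$ is very general and $d\ne25$, then $R_d(F)$ contains no complete curve, and it is finite if and only if it is proper.
\end{thm}

\noindent{\bf NB:} This falls short of the Clemens conjecture. We do not prove (ii), so we obtain finiteness in no new degree, and (i) remains open for $d=25$.

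\medskip
The closest earlier result valid in all degrees that we know of is due to Chang and Ran \cite{CR2}: a very general quintic contains no divisor having a desingularization with nef anticanonical class. Among ruled surfaces, this can apply only to those whose base has genus at most one. In Theorem~\ref{main} the base is arbitrary.

Our method is to regard a family over a curve $B$ as a surface in $B\times F$, and to compute its self-intersection in two ways. One uses the double point formula. The other uses the K\"unneth decomposition, in which the Abel--Jacobi map contributes a term of known sign. Chern class relations were first used to constrain complete families by Chang and Ran \cite{CR1}, for curves in $\PP^3$; see also \cite{T}. No parameters are counted, so the method applies to other threefolds too.

\begin{thm}\label{other} (Other threefolds, and other genera.)
\begin{enumerate}
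\item Let $X$ be a smooth projective threefold with $b_1=0$ and $b_2=1$, and let $H$ be ample. The $H$-degree $d$ of a nonconstant complete one-parameter family of smooth rational curves on $X$ satisfies
\[
2d^2-(c_2(X)\cdot H)\,d+c_1(X)\cdot H^2\le0,
\]
with equality if and only if the Abel--Jacobi map is constant.
\item A very general quintic carries no nonconstant complete family of smooth connected curves of degree $d$ and genus $g$ if $d\le24$, or if $g\le2$ and $d\ne25$.
\end{enumerate}
\end{thm}

On smooth quadric, cubic and quartic threefolds, the first part gives $d\in\{1,3\}$, $d\le5$ and $d\le11$, respectively. By contrast, a general pencil of degree-$d$ maps $\PP^1\to\PP^4$ consists entirely of embeddings, for every $d$. DeLand \cite[Question 1.6]{D} asked whether bounds for complete families improve on a smooth hypersurface; for threefolds, such families disappear altogether in large degree.

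Next, we allow singular curves, as Clemens did.

\begin{thm}\label{immersed} (Immersed curves.)
On a smooth quintic threefold, every nonconstant complete one-parameter family of immersed rational curves of degree $d\le24$ has nonconstant Abel--Jacobi map.
\end{thm}

In the same range of degrees, we can say how (ii) would have to fail.

\begin{thm}\label{reducible} (Reducible curves.)
Let $F$ be a very general quintic, and let $d\le24$. The closure in the Chow variety of any curve in $R_d(F)$ contains a reducible or nonreduced cycle.

If $d\le23$ and $5\nmid d$, it contains a cycle with two distinct components. For these $d$, the scheme $R_d(F)$ is therefore finite, provided that any two distinct rational curves on $F$ whose degrees sum to at most $d$ are disjoint.
\end{thm}

The degenerate members are counted exactly in Lemma~\ref{count}. Finally, completeness is a necessary hypothesis.

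\begin{thm}\label{examples} (Families that degenerate.)
\begin{enumerate}
\item Some smooth quintic threefold contains a positive-dimensional family of immersed rational curves of degree $5$ with constant Abel--Jacobi map.
\item There is a simply connected Calabi--Yau threefold $X\subset\PP^{14}$, with Picard group generated by $\OO_X(1)$, such that every small deformation of $X$ contains a one-parameter family of smooth conics with constant Abel--Jacobi map.
\end{enumerate}
\end{thm}

The second example adapts an observation of Voisin \cite{V2}: finiteness fails on the double cover of $\PP^3$ branched along an octic, because of the preimages of tritangent lines. Those curves are singular, whereas ours are smooth and the polarization is very ample. For related examples, see \cite{Be}.

We work over $\mathbb C$. ``Very general'' means outside a countable union of proper closed subsets of the parameter space. A rational curve is reduced and irreducible, but possibly singular.

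\section{Families of curves}

\subsection{First properties}

Throughout, $X$ is a smooth projective threefold with $b_1(X)=0$ and $b_2(X)=1$, and $H$ is an ample divisor on $X$. Cohomology has rational coefficients. We write
\[
c_1(X)=\iota H,\qquad c:=c_2(X)\cdot H .
\]
A hypersurface of degree $n$ in $\PP^4$ has $H^3=n$, $\iota=5-n$ and $c=n(n^2-5n+10)$. For a quintic, $\iota=0$ and $c=50$.

\begin{defn}
A {\bf family} on $X$ consists of a smooth connected projective surface $S$, a surjection $\pi\colon S\to B$ with connected fibers onto a smooth projective curve, and a morphism $\varphi\colon S\to X$ whose image is a surface.

It is a {\bf complete family of smooth curves} if $\pi$ is smooth and $\varphi$ embeds every fiber. It is a {\bf complete family of immersed rational curves} if $\pi$ is a $\PP^1$-bundle and $\varphi$ is unramified on every fiber.
\end{defn}

An irreducible complete curve in the Hilbert scheme of smooth connected curves on $X$ gives a complete family of smooth curves: normalize it and pull back the universal curve.

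Given a family, let $q$ be the genus of $B$, and set $\Phi:=(\pi,\varphi)\colon S\to B\times X$. Let $[C]\in H^4(X)$ be the pushforward of the class of a fiber, and set $d:=H\cdot[C]$. Define $k$ by
\[
\varphi_*[S]=kH .
\]
Then $k>0$, because $\varphi(S)$ is a surface. The K\"unneth decomposition of $\Gamma:=\Phi_*[S]\in H^4(B\times X)$ is
\begin{equation}\label{kunneth}
\Gamma=1\otimes[C]\;+\;\gamma\;+\;[\mathrm{pt}]\otimes kH,\qquad \gamma\in H^1(B)\otimes H^3(X).
\end{equation}

We use three classical results.

\begin{fact}\label{AJ}
The Abel--Jacobi map $B\to J(X)$ of a family factors through a homomorphism $J(B)\to J(X)$, whose action on rational homology is given by $\gamma$. So the Abel--Jacobi map is constant if and only if $\gamma=0$. See \cite[I, Ch.~12]{V1}.
\end{fact}

\begin{fact}\label{griffiths}
On a very general quintic threefold, the Abel--Jacobi map vanishes on $1$-cycles algebraically equivalent to zero. So every family has $\gamma=0$. See \cite{Gr} and \cite[II, Ch.~8]{V1}.
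\end{fact}

The \emph{double point scheme} of $\Phi$ is a closed subscheme of the blow-up of $S\times S$ along the diagonal. Its points are the ordered pairs of distinct points with the same image, together with the tangent directions killed by $d\Phi$. It is empty when $\Phi$ is an embedding.

\begin{fact}\label{dpf}
If the double point scheme of $\Phi$ is finite, of length $2\delta$, then
\[
2\delta=\Gamma^2-c_2(\Phi^*T_{B\times X}-T_S).
\]
See \cite[Sect.~9.3]{F}.
\end{fact}

\subsection{The self-intersection of a family}

\begin{lem}\label{square}
For every family, $\Gamma^2=2kd+\gamma^2$. Moreover $\gamma^2\ge0$, with equality if and only if the Abel--Jacobi map is constant.
\end{lem}

\begin{proof}
Square \eqref{kunneth}. For degree reasons, the only terms that survive are $\gamma^2$ and twice the product of the two outer summands. That product is $kH\cdot[C]=kd$.

As a K\"unneth component of a Hodge class, $\gamma$ is a rational class of type $(2,2)$. Its product with $[\mathrm{pt}]\otimes1$ vanishes because $H^3(B)=0$. Its product with $1\otimes H$ vanishes because $b_5(X)=b_1(X)=0$. So $\gamma$ is primitive for the ample class $[\mathrm{pt}]\otimes1+1\otimes H$.

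By the Hodge--Riemann relations, the intersection form of a fourfold is positive definite on real primitive $(2,2)$-classes. Hence $\gamma^2\ge0$, with equality only if $\gamma=0$. Now apply Fact~\ref{AJ}.
\end{proof}

\section{Smooth curves}

In this section we prove Theorems~\ref{main} and \ref{other}. Write $\omega:=K_S-\pi^*K_B$.

\subsection{The basic identity}

\begin{lem}\label{identity}
Suppose that $\pi$ is smooth and that the double point scheme of $\Phi$ is finite, of length $2\delta$. Then
\begin{equation}\label{general}
2\delta=k(2d-c)+\gamma^2-\iota\,\varphi^*H\cdot\omega-\omega^2 .
\end{equation}
If the fibers of $\pi$ are rational, then
\begin{equation}\label{rational}
2\delta=\frac kd\bigl(2d^2-cd+\iota H^3\bigr)+\gamma^2 .
\end{equation}
\end{lem}

\begin{proof}
Since $\pi$ is smooth, $T_S$ is an extension of $\pi^*T_B$ by the relative tangent bundle $T_\pi$, and $c_1(T_\pi)=-\omega$. So the total Chern class of $\Phi^*T_{B\times X}-T_S$ is $\varphi^*c(T_X)\cdot(1-\omega)^{-1}$. Its term of degree two is
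\[
\varphi^*c_2(X)+\varphi^*c_1(X)\cdot\omega+\omega^2=kc+\iota\,\varphi^*H\cdot\omega+\omega^2 .
\]
Fact~\ref{dpf} and Lemma~\ref{square} now give \eqref{general}.

If the fibers are rational, then $S$ is a $\PP^1$-bundle, so $\omega^2=0$. The class $2\varphi^*H+d\omega$ has degree zero on the fibers. It is therefore numerically a multiple of a fiber, and
\[
0=(2\varphi^*H+d\omega)^2=4kH^3+4d\,\varphi^*H\cdot\omega .
\]
Substituting $\varphi^*H\cdot\omega=-kH^3/d$ in \eqref{general} gives \eqref{rational}.
\end{proof}

\subsection{Complete families}

\begin{proof}[Proof of Theorem~\ref{other}]
For a complete family of smooth curves, $\Phi$ is an embedding, so $\delta=0$. If the curves are rational, \eqref{rational} becomes
\[
2d^2-cd+\iota H^3=-\frac dk\,\gamma^2 ,
\]
and the first part follows from Lemma~\ref{square}.

On a very general quintic, $\gamma=0$ by Fact~\ref{griffiths}. In any genus, \eqref{general} then becomes
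\[
\omega^2=2k(d-25).
\]
If $g\le2$, then $\omega^2=0$. We saw this above for $g=0$. For $g=1$, the class $\omega$ is pulled back from $B$. For $g=2$, the coarse moduli space is affine, so $\pi$ is isotrivial and becomes a product after a finite base change. Thus $g\le2$ forces $d=25$.

If $g\ge3$, then $\omega$ is nef by Arakelov's theorem \cite{Ar}, so $d\ge25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a quintic, the inequality in Theorem~\ref{other} reads $2d(d-25)\le0$, with equality exactly when the Abel--Jacobi map is constant. This is the first assertion.

If $F$ is very general and $d\ne25$, then Fact~\ref{griffiths} shows that $R_d(F)$ contains no complete curve. Since $R_d(F)$ is quasi-projective, it is then proper if and only if it is finite.
\end{proof}

\section{Immersed curves}

Theorem~\ref{immersed} follows from Lemma~\ref{square} and the next result. When every member of the family is singular, the double point scheme is no longer finite, and we must determine the sign of its contribution. The use of disjoint sections below follows Kebekus' study of families of singular rational curves \cite{Ke}.

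\begin{thm}\label{immersedbis}
Assume that $c_1(X)=0$. Every complete family of immersed rational curves on $X$ satisfies
\[
\gamma^2\ge k(c-2d).
\]
\end{thm}

\begin{proof}
Let $T:=S\times_BS$, a smooth threefold. Let $\psi\colon T\to X\times X$ be the restriction of $\varphi\times\varphi$. The class of $T$ in $S\times S$ is the pullback of the diagonal class of $B$, so
\[
\Gamma^2=\int_{S\times S}(\Phi\times\Phi)^*[\Delta_{B\times X}]=\int_T\psi^*[\Delta_X].
\]
The morphism $\Phi$ is unramified. Hence the diagonal $D\cong S$ is an open and closed subscheme of $\psi^{-1}(\Delta_X)=S\times_{B\times X}S$. Write
\[
\psi^{-1}(\Delta_X)=D\sqcup Z .
\]
An immersion of $\PP^1$ is birational onto its image, since $\PP^1$ is simply connected. So the fibers of $Z\to B$ are finite, and $\dim Z\le1$.

We apply the intersection formula of \cite[Prop.~6.1]{F}. The normal bundle of $D$ in $T$ is $T_\pi$, so $D$ contributes $kc+\omega^2=kc$. Because $c_1(X)=0$ and $\dim Z\le1$, the contribution of $Z$ is the degree of the zero-dimensional part of its Segre class. That degree is $E^3$, where $E$ is the exceptional divisor of the blow-up $\widetilde T$ of $T$ along $Z$ \cite[Cor.~4.2.2]{F}. By Lemma~\ref{square},
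\[
2kd+\gamma^2=kc+E^3 .
\]
It remains to show that $E^3\ge0$.

A finite base change multiplies $k$ and $\gamma^2$ by its degree and leaves $d$ unchanged. So we may assume that every one-dimensional component of $Z_{\rm red}$ is a section of $T\to B$.

\begin{claim}\label{flat}
These sections are pairwise disjoint. The conormal bundle of each is a direct sum of two line bundles of degree zero.
\end{claim}

\begin{proof}[Proof of Claim~\ref{flat}]
Such a section is a pair $(\sigma,\sigma')$ of sections of $\pi$ with $\varphi\circ\sigma=\varphi\circ\sigma'$. The sections $\sigma$ and $\sigma'$ are disjoint, because $Z$ misses $D$. Their difference is numerically a multiple of a fiber, and they have the same degree with respect to $\varphi^*H$. Hence they are numerically equivalent, and
\[
\sigma^2=\sigma'^2=\sigma\cdot\sigma'=0 .
\]
The normal bundle of $(\sigma,\sigma')$ in $T$ is $N_{\sigma/S}\oplus N_{\sigma'/S}$, which proves the second assertion.

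Any two sections of $\pi$ with self-intersection zero are numerically equivalent, so they are equal or disjoint. The same then holds for pairs of such sections.
\end{proof}

Let $\mathcal I$ be the ideal sheaf of $Z$. Let $\mathcal J$ be the ideal sheaf of one of the sections in the claim. Near that section, $\mathcal J^m\subset\mathcal I\subset\mathcal J$ for some $m$. The summand of $\OO_T/\mathcal I^n$ supported there has a filtration with graded pieces
\[
(\mathcal J^j+\mathcal I^n)/(\mathcal J^{j+1}+\mathcal I^n),\qquad 0\le j<mn .
\]
The $j$th piece is a quotient of $\mathcal J^j/\mathcal J^{j+1}$. By the claim, the latter is a direct sum of $j+1$ line bundles of degree zero on $B$. So the piece has nonnegative degree and rank at most $j+1$, and its Euler characteristic is at least $-q(j+1)$.

Isolated points of $Z$ contribute positively to $\chi(\OO_T/\mathcal I^n)$. Summing, we find a constant $A$ such that
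\[
\chi(\OO_T/\mathcal I^n)\ge-An^2\qquad\text{for all }n\ge1 .
\]
On the other hand, for large $n$,
\[
\chi(\OO_T/\mathcal I^n)=\chi(\OO_T)-\chi(\OO_{\widetilde T}(-nE))=\frac{E^3}{6}\,n^3+O(n^2).
\]
Therefore $E^3\ge0$.
\end{proof}

\section{Reducible curves}

\begin{proof}[Proof of Theorem~\ref{reducible}]
We may assume that the given curve in $R_d(F)$ is irreducible. Let $B$ be the normalization of its closure in the Chow variety, and let $C_b$ be the cycle corresponding to $b\in B$. Let $S$ be the normalization of the closure of the universal curve in $B\times F$, with projections $\pi$ and $\varphi$. The map $\varphi$ is finite on each fiber $S_b$, and $\varphi_*[S_b]=C_b$.

Suppose that every $C_b$ is reduced and irreducible. Then each $S_b$ is irreducible and generically reduced, and it maps birationally onto $C_b$. A normal surface is Cohen--Macaulay, so $S_b$ is reduced. By flatness it has arithmetic genus zero, so $S_b\cong\PP^1$. Thus $\pi$ is smooth.

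Only finitely many $C_b$ are singular, and for each of these $S_b\to C_b$ is the normalization. Also, the kernel of $d\Phi$ is contained in $T_\pi$. So the double point scheme of $\Phi$ is finite. Equation \eqref{rational} and Fact~\ref{griffiths} now give
\[
0\le2\delta=2k(d-25)<0,
\]
a contradiction. This proves the first assertion.

Now let $d\le23$ with $5\nmid d$. We must exclude a member of the form $C_b=mC_0$, where $C_0$ is irreducible and $m\ge2$. Such a $C_0$ is a rational curve of degree at most $11$, and its degree is not $5$. By the main theorem of \cite{Co2}, on a very general quintic every rational curve of degree at most $11$, other than a six-nodal plane quintic, is smooth with normal bundle $\OO(-1)\oplus\OO(-1)$.

Blow up $F$ along $C_0$, and let $E$ be the exceptional divisor. The conormal bundle of $C_0$ is ample, so $\OO_E(-E)$ is ample. The strict transform of a general member of the family has nonnegative intersection with $E$. But these strict transforms specialize at $b$ to a nonzero effective cycle supported on $E$, whose intersection with $E$ is negative. This is a contradiction.

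So some $C_b$ has two distinct components. Its support is connected and its components are rational. Hence $F$ contains two distinct rational curves that meet and whose degrees sum to at most $d$.
\end{proof}

When the degenerations are mild, the same computation counts them.

\begin{lem}\label{count}
Assume that $c_1(X)=0$. Consider a family whose general fiber is rational and whose double point scheme is finite, of length $2\delta$. Let $r$ be the sum, over all fibers of $\pi$, of the number of components minus one. Then
\[
\delta-r=k\Bigl(d-\frac c2\Bigr)+\frac{\gamma^2}{2}.
\]
In particular, on a very general quintic, $\delta-r=k(d-25)$.
\end{lem}

\begin{proof}
The surface $S$ is obtained from a $\PP^1$-bundle over $B$ by $r$ blow-ups. Therefore
\[
K_S^2=8(1-q)-r,\qquad c_2(S)=4(1-q)+r,\qquad K_S\cdot\pi^*K_B=4(1-q).
\]
Since $c_1(X)=0$, it follows that
\[
c_2(\Phi^*T_{B\times X}-T_S)=kc+K_S^2-c_2(S)-K_S\cdot\pi^*K_B=kc-2r .
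\]
Now apply Fact~\ref{dpf}, Lemma~\ref{square} and Fact~\ref{griffiths}.
\end{proof}

\section{Auxiliary results}

It remains to construct the two examples of Theorem~\ref{examples}.

\begin{proof}[Proof of Theorem~\ref{examples}(1)]
Let $F$ be defined by
\[
x_0\,a(x_1,x_2,x_3)+b(x_1,x_2,x_3)+x_4\,G(x_0,\dots,x_4)=0,
\]
where $a$, $b$ and $G$ are general forms of degrees $4$, $5$ and $4$. The only base point of this linear system is $p=(1:0:0:0:0)$, and $G(p)\neq0$. So $F$ is smooth, by Bertini's theorem.

A general plane through $p$ in the hyperplane $x_4=0$ meets $F$ in a curve $x_0\bar a(s,t)+\bar b(s,t)=0$. Here $\bar a$ has distinct roots and is prime to $\bar b$. This curve is an irreducible rational quintic whose only singularity is an ordinary quadruple point at $p$. Its normalization map is therefore an immersion.

These planes are parameterized by $\PP^2$, and every morphism from $\PP^2$ to a complex torus is constant.
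\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}(2)]
Let $Y\subset\PP^{13}$ be a general prime Fano threefold of genus $12$, anticanonically embedded. It has degree $22$, it is simply connected, and it has $b_2=1$ and $b_3=0$. It contains a line $\ell$ with normal bundle $\OO\oplus\OO(-1)$. For these facts, see \cite[Chs.~4 and 5]{IP}.

Let $D=\{Q=0\}$ be a general quadric section of $Y$; it meets $\ell$ transversally. Let $X\subset\PP^{14}$ be the divisor $z^2=Q$ in the cone over $Y$. Then $X$ is the smooth double cover of $Y$ branched along $D$. Its canonical bundle is trivial, and $H^3=44$. Let $\tau$ be the covering involution.

The surface $D$ is an ample divisor in both $X$ and $Y$. By the Lefschetz theorem, $X$ is simply connected and $H^2(X)$ injects into $H^2(D)$. Since $\tau$ fixes $D$ pointwise, it acts trivially on $H^2(X)$, so $b_2(X)=b_2(Y)=1$. As $44$ is cube-free, $H$ generates $\operatorname{Pic}X$.

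Because $b_3(Y)=0$, the involution $\tau$ acts by $-1$ on all of $H^3(X)$. So it acts trivially on
\[
H^1(T_X)=\operatorname{Hom}\bigl(H^{3,0}(X),H^{2,1}(X)\bigr).
\]
The Kuranishi family of $X$ is universal, since $H^0(T_X)=0$. Hence $\tau$ acts on it. A finite-order automorphism of a germ that acts trivially on the tangent space is the identity, so $\tau$ acts trivially on the base. Every small deformation $X_t$ of $X$ is therefore a double cover of a deformation $Y_t$ of $Y$, branched along a deformation $D_t$ of $D$.

We have $h^0(N_{\ell/Y})=1$ and $h^1(N_{\ell/Y})=0$. So $\ell$ deforms to a one-parameter family of lines on $Y_t$, each meeting $D_t$ transversally in two points. Their preimages are smooth conics on $X_t$. The class $\gamma$ of a compactification of this family is pulled back from $H^1(B)\otimes H^3(Y_t)=0$. By Fact~\ref{AJ}, the Abel--Jacobi map is constant.
\end{proof}

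The second example provides a check on Lemma~\ref{count}. Riemann--Roch gives $15=h^0(\OO_X(1))=44/6+c/12$, so $c=92$. With $d=2$ and $\delta=\gamma=0$, the lemma predicts $r=44k$ reducible conics. Directly, the lines sweep out a surface of degree $22k$ in $Y$. The discriminant of the restriction of $Q$ to these lines is then a section of a line bundle of degree $44k$ on $B$, and its zeros are the reducible conics.

\end{document}
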